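\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\hk}{\hat\kappa}
\newcommand{\trho}{\tilde\rho}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\bSLE}{\mathrm{bSLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\BCLE}{\mathrm{BCLE}}
\newcommand{\cw}{\BCLE^{\circlearrowright}}
\newcommand{\ccw}{\BCLE^{\circlearrowleft}}

\begin{document}

\title{CLE percolations via an alternating Loewner chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Sheffield and Werner proved that the $\SLE_\kappa^\beta(\kappa-6)$ exploration of a conformal loop ensemble consists of an $\SLE_{16/\kappa}$-type trunk, to which loops of boundary conformal loop ensembles are attached. We give a simpler proof, which treats the simple and the non-simple regimes together. We grow the trunk and the two outer boundaries of its loops in turn, in small steps. This produces a Loewner chain with four marked points, whose limit is identified by three explicit martingales. Neither space-filling SLE nor any new local set of the Gaussian free field is needed. One of the martingales also gives the formula relating $\beta$ to the law of the trunk, which was originally obtained from Liouville quantum gravity.
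\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
For $\kappa\in(8/3,8)\setminus\{4\}$ and $\beta\in[-1,1]$, Sheffield's $\SLE_\kappa^\beta(\kappa-6)$ process \cite{She} discovers loops of a $\CLE_\kappa$ one at a time, and traces each counterclockwise with probability $(1+\beta)/2$. The main result of Miller, Sheffield and Werner \cite[Theorems 7.2 and 7.4]{MSW} describes what is left when the loops are erased. This \emph{trunk} is an $\SLE_{\hk}(\rho;\hk-6-\rho)$ with $\hk=16/\kappa$, and the loops are recovered from it by sampling boundary conformal loop ensembles (BCLEs). From this duality they deduce the continuum Edwards--Sokal coupling and the existence of percolation interfaces in CLE carpets.

Their proof couples the nested BCLEs with a Gaussian free field (GFF). It obtains local finiteness from the space-filling SLE of \cite{IG4}, shows that the path tracing all the loops is a local set, and determines the boundary values of the field along this path. Two characterization results then identify the law of the path up to the value of $\beta$. A further continuity argument shows that every $\beta$ occurs.

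\subsection{Overview of the proof}
Stop the trunk at some time. The loops attached so far are enclosed by two curves $\gamma_R$ and $\gamma_L$, which are classical SLE processes with force points. Once these two curves are drawn, the construction starts afresh. We repeat this with trunk pieces of size $\eps$, and obtain a Loewner chain with an explicit driving equation.

The chain has four marked points, three of which stay close together. We give them charges, chosen so that the same three expressions are local martingales whichever curve is growing. As $\eps\to0$, the first gives the driving Brownian motion, the second gives the Bessel process, and the third gives the signs of its excursions. These data define $\SLE_\kappa^\beta(\kappa-6)$, with an explicit $\beta$.

From imaginary geometry we take only two results of \cite{IG1}, both of which are also inputs to \cite{MSW}. One is the continuity and boundary behavior of classical $\SLE_\kappa(\rho)$ curves. The other is that a single flow line and a single counterflow line can be drawn in either order. We use no result proved in \cite{MSW}.

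\subsection{Earlier work and comments}
The nested construction and the idea of exchanging a flow line with a counterflow line in it are due to \cite{MSW}. The decorated trunk of Section~\ref{sec:renewal} appears in Section~10.1 there. The later papers that we know of, such as \cite{MSW21,MSW22,Le,KKMT}, take the duality as an input. Formula \eqref{eq:beta} below was proved in \cite{MSW21,MSW22} using Liouville quantum gravity, and again in \cite{LSYZ}. Deriving such formulas from SLE martingales is in the spirit of Miller and Werner \cite{MW}.

Several of our tools have precedents. Approximations of $\SLE_\kappa(\kappa-6)$ by chains with small jumps are used in \cite{She,WW}. Local commutation of $\SLE_\kappa$ and $\SLE_{16/\kappa}$ is due to Dub\'edat \cite{D07,D09}. The charges are those of the Coulomb gas formalism \cite{Ky}, and our first two martingales are coefficients at infinity of the martingale behind the SLE/GFF coupling. The third is a Schwarz--Christoffel integral of the kind studied in \cite{D03,BF}. Lemma~\ref{lem:cross} is an unforced crossing estimate in the style of Kemppainen and Smirnov \cite{KS}.

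\subsection{Outline of the paper}
Section~\ref{sec:def} contains the definitions and the statement. We prove local finiteness in Section~\ref{sec:lf} and the renewal property in Section~\ref{sec:renewal}. Section~\ref{sec:chain} finds the limit of the alternating chain, and Section~\ref{sec:end} concludes the proof.

\section{SLE processes, BCLEs and their duality}\label{sec:def}

Throughout, $\kappa\in(8/3,8)\setminus\{4\}$ is the parameter of the loops, \emph{whether or not it is less than $4$}, and $\hk=16/\kappa$ is that of the trunk. The letter $k$ stands for either. We set
\[ b=8/\kappa-1\in(0,2)\setminus\{1\}. \]
Boundary points are prime ends, and capacity means Loewner time.

\subsection{Classical processes}
An $\SLE_k(a;a')$ has force points of weights $a$ on its left and $a'$ on its right. They are next to the starting point unless we say otherwise. We use the following facts, for $k<8$ and any number of force points.
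\begin{enumerate}[(S1)]
\item If the partial sums of the weights on each side exceed $-2$, the driving equation holds in integrated form, and the chain is generated by a continuous curve which tends to its target \cite[Section 2 and Theorem 1.3]{IG1}.
\item Suppose that the partial sums exceed $\max(-2,k/2-4)$. Then the curve almost surely misses any given boundary point other than its endpoints. It avoids the arcs where the partial sum is at least $k/2-2$. On a side whose total weight is less than $k/2-2$, it hits the boundary arbitrarily close to its target. See \cite[Lemma 15]{D09} and \cite[Remark 5.3]{IG1}.
\item Until it disconnects $y$ from $y'$, a process aimed at $y$ with total weight $\Sigma$ is the process aimed at $y'$ with an extra weight $k-6-\Sigma$ at $y$ \cite{SW}.
\end{enumerate}

\subsection{Generalized processes}\label{ss:gen}
Let $|Z|/\sqrt\kappa$ be a reflecting Bessel process of dimension $2-b$ started at $0$. Give its excursions independent signs, positive with probability $(1+\beta)/2$. Put $O_t=-2\int_0^tds/Z_s$, where the integral is compensated if $\kappa<4$ \cite{She}, and put $W=O+Z$. The chain driven by $W$, with marked point $O$, is $\SLE_\kappa^\beta(\kappa-6)$, abbreviated $\bSLE_\kappa^\beta$. There is a Brownian motion $B$, determined by $Z$, such that
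\begin{equation}\label{eq:Z}
Z_t^2=2\sqrt\kappa\int_0^tZ\,dB+(3\kappa-8)t,\qquad(\kappa-4)O=2\sqrt\kappa B-2Z.
\end{equation}
The first identity is the squared Bessel equation. For the second, the difference of the two sides is a continuous additive functional with Brownian scaling, constant on excursions. At inverse local times it is a continuous strictly $b$-stable L\'evy process, hence zero. For $|\beta|<1$, the scale function of $Z$ is
\[ f_\beta(z)=(1-\beta)z_+^b-(1+\beta)z_-^b. \]

When $\kappa<4$, each excursion of $Z$ traces a loop, and the trunk is what is traced while $Z=0$. When $\kappa>4$, an excursion ends by disconnecting its starting point from the target. One completes it to a loop with an independent $\SLE_\kappa$ back to that point. This completion bounces along a boundary arc and leaves a chain of pockets there, each with an entrance and an exit. One repeats the whole procedure independently in each pocket. The \emph{full} $\bSLE_\kappa^\beta$ of \cite[Section 6.2]{MSW} is the concatenation of all these loops, each followed by the contents of its pockets in order. Its trunk is obtained by erasing the loops.

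\subsection{Boundary conformal loop ensembles}
We recall the definition in \cite[Section 7.1]{MSW}, in a form suited to recursion. Fix $k\in(2,8)$ and $a,a'>\max(-2,k/2-4)$ with $a+a'=k-6$. Both weights are then less than $k/2-2$.

A \emph{cell} $(U,I,p)$ is a simply connected domain with a boundary arc $I$ and an end $p$ of $I$. We allow $I=\partial U\setminus\{p\}$. Its \emph{tree} consists of the $\SLE_k(a;a')$ curves from $p$ to the points of $I$, with force points at the two ends of $I$. By (S3), they can be coupled to agree until their targets are separated and to be conditionally independent afterwards. The \emph{main branch} is aimed at the other end of $I$. Its only force point is next to $p$, on the side of $I$. The definition gives the following Markov property.
\begin{itemize}
\item[(T)] Condition on a branch, either complete or stopped at a stopping time at which it is on $I$. The rest of the tree consists of independent trees in the complementary components adjacent to arcs of $I$. Each starts from the end of its arc that was visited last.
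\end{itemize}

Suppose that $I$ runs clockwise from $p$. Consider an excursion of the branch to $y$ away from the arc $(p,y)$, going from $c$ to $c'$. It cuts off a cell with arc $(c,c')$. Followed by the main branch of this cell, it forms a counterclockwise loop with \emph{root} $c$. Note that:
\begin{itemize}
\item[(L)] As $y$ decreases to $c$, the branch to $y$ traces an initial part of this loop, which increases to the whole loop.
\end{itemize}
A loop visits its root only at its two ends. Distinct loops have distinct roots and share no boundary-to-boundary arc, and a given point is almost surely not a root.

When $I=\partial U\setminus\{p\}$, these loops are the (true) loops of a $\ccw_k(a')$. The mirror rule gives the clockwise loops of a $\cw_k(a)$. By convention, for $k<4$, a $\BCLE_k(-2)$ is the single loop $\partial U$ and a $\BCLE_k(k-4)$ has no loop. The law of a BCLE does not depend on $p$, by the reversibility results of \cite{IG2,IG3}. We always specify $p$ and make no use of this.

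\subsection{The duality statement}
Take $\rho\in[-2,\hk-4]$ if $\kappa>4$, and $\rho\in[\hk-6,0]$ if $\kappa<4$. Put
\[ \trho=\hk-6-\rho,\qquad\rho_R=-\frac\kappa4(\rho+2),\qquad\rho_L=-\frac\kappa4(\trho+2)=\frac\kappa2-4-\rho_R. \]
Let $\Lambda$ be a $\cw_{\hk}(\rho)$ in $\D$ started from $x$. In each complementary component inside a loop of $\Lambda$, sample an independent $\ccw_\kappa(\rho_R)$. In each of the other components (those inside the false loops), sample an independent $\cw_\kappa(\rho_L)$. Each is started from the first point of the boundary of its component to be traced. Let $\Gamma$ be the set of all their loops.

The path $\eta_\Lambda$ follows $\partial\D$ counterclockwise from $x$ and traverses each loop of $\Lambda$ on reaching its root. The path $\eta_\Gamma$ follows $\eta_\Lambda$ and traverses the loops of $\Gamma$ in the same way. Fix $y\in\partial\D\setminus\{x\}$. Let $\eta$ be the branch of $\Lambda$ to $y$, which is an $\SLE_{\hk}(\rho;\trho)$. Let $\xi$ follow $\eta$ and traverse the loops of $\Gamma$ rooted along it. The rest of $\eta_\Gamma$ is traced in regions already cut off from $y$, so $\xi$ and $\eta_\Gamma$ agree when parameterized by capacity seen from $y$.

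A family of sets in $\overline\D$ is \emph{locally finite} if for each $\theta>0$ only finitely many have diameter greater than $\theta$.

\begin{theorem}\label{thm:main}
Define $\beta\in[-1,1]$ by
\begin{equation}\label{eq:beta}
(1-\beta)\sin(\pi\trho/2)=(1+\beta)\sin(\pi\rho/2).
\end{equation}
Almost surely $\Lambda$ and $\Gamma$ are locally finite, and $\eta_\Lambda$, $\eta_\Gamma$ and $\xi$ are continuous. The path $\xi$ is a $\bSLE_\kappa^\beta$ if $\kappa<4$, and a full $\bSLE_\kappa^\beta$ if $\kappa>4$. In both cases its trunk is $\eta$.
\end{theorem}

The ratio $\sin(\pi\rho/2)/\sin(\pi\trho/2)$ takes the values $0$ and $\infty$ at the ends of the range of $\rho$, and its derivative has the sign of $\sin(\pi b)$. So $\rho\mapsto\beta$ is a bijection onto $[-1,1]$, decreasing if $\kappa>4$ and increasing if $\kappa<4$. Theorem~\ref{thm:main} therefore contains Theorems 7.2 and 7.4 of \cite{MSW}.

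\section{Local finiteness}\label{sec:lf}

We show that a cell with a short arc rarely produces a large excursion, and then compare with a subcritical branching process. Constants in this section depend only on $k$, $a$ and $a'$.

\begin{lemma}\label{lem:one}
There are $C<\infty$ and $\nu\in(0,1]$ such that an $\SLE_k(a;0)$ from $0$ to $\infty$ in $\HH$, with force point at any $v\le0$, hits $B(1,r)$ with probability at most $Cr^\nu$.
\end{lemma}

\begin{proof}
We first check that the probability tends to $0$ with $r$, uniformly in $v$. For $v=0^-$, and for ordinary $\SLE_k$, it tends to $0$ by (S1) and (S2). For other $v$, rescale so that $v=-1$, and consider balls $B(x_n,r_nx_n)$ with $r_n\to0$ and $x_n\to x\in[0,\infty]$. If $0<x<\infty$, use that the curve misses $x$. If $x=0$, use that the curve is absolutely continuous with respect to $\SLE_k$ until it leaves $B(0,1/2)$, and stays away from $0$ afterwards. If $x=\infty$, use the case $v=0^-$ from the first collision with the force point onwards.

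Choose $r_0<1$ for which the probability is always at most $1/2$. When the curve first hits $\partial B(1,r)$, its centered Loewner map extends conformally to $B(1,r)$. By Koebe's theorems, it sends $B(1,r_0r/16)$ into a ball $B(x,r_0x)$ with $x>0$. So $B(1,r_0r/16)$ is hit with conditional probability at most $1/2$. Now iterate.
\end{proof}

\begin{lemma}\label{lem:cross}
If $U\subset\D$, $I\subset B(z,\delta)$ and $\theta>\delta$, then the main branch of $(U,I,p)$ leaves $\overline B(z,\theta)$ with probability at most $C/\log(\theta/\delta)$.
\end{lemma}

\begin{proof}
Map $U$ onto $\R\times(0,\pi)$ so that $I$ becomes the top line, and let $E$ be the image of $U\setminus\overline B(z,\theta)$. Each component of $E$ reaches $\R$, as one sees by following a ray away from $z$. Let $\phi$ be the image of the function
\[ w\mapsto\min\bigl(1,\log_+(|w-z|/\delta)/\log(\theta/\delta)\bigr). \]
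It equals $1$ on $E$, vanishes on the top line, and has Dirichlet energy at most $2\pi/\log(\theta/\delta)$. Extend it to the plane by reflection in $\R$ and then by zero. By the Poincar\'e inequality in the strip, the measure $\mu$ with density $\phi^2+|\nabla\phi|^2$ has mass at most $C/\log(\theta/\delta)$.

For $w\in E$, the Poincar\'e inequality on dyadic discs gives $1=\phi(w)\le C\sum_{j\ge0}\mu(B(w,2^{-j}))^{1/2}$. Hence $\mu(B(w,r))\ge cr^\nu$ for some $r\le1$. By Vitali's lemma, $E$ is covered by discs centered in $E$ whose radii satisfy $\sum r_i^\nu\le C/\log(\theta/\delta)$. As $\nu\le1$, the diameters of the components of their union satisfy the same bound. Each of these components reaches $\R$. Apply Lemma~\ref{lem:one} to each of them and sum.
\end{proof}

\begin{proposition}\label{prop:lf}
The families $\Lambda$ and $\Gamma$ are locally finite, and $\eta_\Lambda$, $\eta_\Gamma$ and $\xi$ are continuous.
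\end{proposition}

\begin{proof}
Consider first a single BCLE in $\D$. Fix $\theta$, and choose $\delta$ so that the bound in Lemma~\ref{lem:cross} is at most $1/3$. Draw the branches to finitely many points which cut $\partial\D$ into arcs shorter than $\delta$. These curves are continuous. So only finitely many of the remaining cells, and of the loops which begin with one of their excursions, have diameter greater than $2\theta$. Every other loop belongs to the tree of one of the cells.

Take such a cell, with $I\subset B(z,\delta)$. If its main branch stays in $\overline B(z,\theta)$, so does its whole tree. Otherwise, stop the main branch at the end of its first excursion from $I$ which leaves this ball. All the resulting cells lie in the ball except possibly two: the one under that excursion, and the one containing the rest of $I$. Repeat in these two. By (T), this exploration is dominated by a Galton--Watson process of mean $2/3$. Thus finitely many excursions of the tree leave the ball, and hence finitely many loops do. The BCLE is therefore locally finite.

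Inserting a locally finite family of loops into a continuous path, at distinct times, gives a continuous path. So $\eta_\Lambda$ is continuous. The complementary components of a continuous curve form a locally finite family and have locally connected boundaries \cite[Chapter VI]{Wh}. Their Riemann maps from $\D$ are thus uniformly continuous, and $\Gamma$ is locally finite. Its roots are distinct, because the BCLEs in different components are independent and a given point is not a root. Hence $\eta_\Gamma$ and $\xi$ are continuous.
\end{proof}

\section{Imaginary geometry background and a renewal property}\label{sec:renewal}

From now on we work in $\HH$ with $x=0$ and $y=\infty$. We postpone to the very end the two cases $\kappa>4$, $\rho\in\{-2,\hk-4\}$, in which $\eta$ is a boundary arc. Define the \emph{charges}
\[ q_L=-\kappa\rho/4,\qquad q_R=-\kappa\trho/4. \]
They are nonnegative, they exceed $\kappa/2-2$, and they satisfy
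\begin{equation}\label{eq:charges}
q_R-2=\kappa-6-\rho_R,\qquad q_L-2=\kappa-6-\rho_L,\qquad q_L-\kappa/2+q_R=\kappa-4.
\end{equation}
A charge vanishes only if $\kappa<4$ and $|\beta|=1$. There are then no loops on the corresponding side.

\subsection{One flow line and one counterflow line}
Consider a GFF with piecewise constant boundary data, a counterflow line, and a flow line in the opposite direction whose angle exceeds $\pi/2$ in absolute value. The flow line stays on one side of the counterflow line. Given either curve, the other is the corresponding line of the conditioned field in each component that it crosses. This is proved in \cite[Theorems 1.1--1.5, Sections 6 and 7]{IG1}; see also the summary in \cite[Section 2.2]{IG3}. It is the fact recalled in \cite[Section 8.1.2]{MSW}. We need the following instance.

\begin{theorem}[Miller--Sheffield]\label{thm:IG}
Let $L\le X<R$ and $q_R>0$. The following two descriptions give the same law for a pair of curves $(\zeta,\gamma)$ in $\HH$.
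\begin{enumerate}[(a)]
\item The curve $\zeta$ is an $\SLE_{\hk}(\rho;0)$ from $X$ to $R$ with force point $L$. Given $\zeta$, the curve $\gamma$ from $R$ to $X$ is a concatenation of independent $\SLE_\kappa(q_R-2;\rho_R)$ curves, one across each component of $\HH\setminus\zeta$ adjacent to an arc of $[X,R]$.
\item The curve $\gamma$ is an $\SLE_\kappa(q_R-2;q_L)$ from $R$ to $X$ with force points $R^-$ and $L$. Given $\gamma$, the curve $\zeta$ is a concatenation of independent $\SLE_{\hk}(\rho;\trho)$ curves, one across each component of $\HH\setminus\gamma$ adjacent to an arc of $\partial\HH\setminus[X,R]$. Their force points are next to their starting points, except that the left one is at $L$ in the component adjacent to $(L,X)$.
\end{enumerate}
Here a curve across a component joins the two ends of the arc in question.
\end{theorem}

To read off these weights, send $X,R$ to $0,\infty$ and put $\lambda=\pi/\sqrt\kappa$, $\hat\lambda=\pi/\sqrt{\hk}$ and $c=\hat\lambda(3+\rho)-3\lambda$. Let $h$ have boundary values $-\hat\lambda(1+\rho)$, $-\hat\lambda$, $\hat\lambda$ on the three arcs, from left to right. If $\kappa>4$, then $\zeta$ is the flow line of $h$ and $\gamma$ is the counterflow line of $h+c$. If $\kappa<4$, they are the counterflow line of $-h$ and the flow line of $-h-c$. The angle condition is $\trho>-2$ in the first case and $\rho_R>-2$ in the second. The field will not appear again.

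\subsection{The decorated trunk}
Each component $U$ of $\HH\setminus\eta$ lies to the right or to the left of $\eta$. Let $I_U$ be the arc of $\partial U$ traced by $\eta$, and regard $U$ as a cell started from the first point of $I_U$. Put an independent tree in each such cell, with $k=\kappa$ and with weights $(q_R-2;\rho_R)$ on the right and $(\rho_L;q_L-2)$ on the left. We call $\eta$ together with these trees a \emph{decorated trunk}.

\begin{lemma}\label{lem:dec}
The curve $\eta$ and the loops traversed by $\xi$ are the trunk and the loops of a decorated trunk.
\end{lemma}

\begin{proof}
Given $\eta$, the contents of distinct components are independent. A component not adjacent to an interval of $\R$ is a complementary component of $\Lambda$, and there is nothing to prove. Let $U$ be adjacent to an interval of $\R_+$; the case of $\R_-$ is symmetric. The tree of $\Lambda$ continues in $U$ with an $\SLE_{\hk}(\rho;0)$ curve $\zeta$ from the last point of $I_U$ to the first. It never enters the components of $U\setminus\zeta$ along $I_U$. The loops rooted on $I_U$ come from the branches across these components, and from the trees in the cells which those branches cut off along $I_U$. By Theorem~\ref{thm:IG} with $L=X$, the branches concatenate to an $\SLE_\kappa(q_R-2;0)$. This is the law of the main branch of $U$, and (T) completes the proof.
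\end{proof}

\subsection{Renewal}
Let $\sigma$ be a finite stopping time of $\eta$. Map out the hull of $\eta[0,\sigma]$, and let $L\le X\le R$ be the images of the left force point, the tip and the right force point. For each right component $U$ not yet cut off, the part of $I_U$ traced so far is an initial segment. Take the branch of $U$ to the end of this segment. Let $\gamma_R$ be the concatenation of these branches, which runs from $R$ to $X$. Its excursions from $[X,R]$ are initial parts of loops, and it encloses all the right loops rooted on $[X,R]$. Define $\gamma_L$ from $L$ to $X$ in the same way. If $q_R=0$ or $X=R$, we let $\gamma_R$ be $[X,R]$ itself and omit it from the statements below, and similarly on the left.

\begin{proposition}\label{prop:renew}
Condition on $\eta[0,\sigma]$.
\begin{enumerate}[(i)]
\item The curve $\gamma_R$ is an $\SLE_\kappa(q_R-2;q_L)$ from $R$ to $X$, with force points $R^-$ and $L$.
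\item Given $\gamma_R$, the curve $\gamma_L$ is an $\SLE_\kappa(0;q_L-2)$ from $L$ to $X$ in the component of $\HH\setminus\gamma_R$ adjacent to $(L,X)$.
\item The components of $\HH\setminus(\gamma_L\cup\gamma_R)$ between $(-\infty,L]\cup\gamma_L$ and $\gamma_R\cup[R,\infty)$ form a chain of pockets from $X$ to $\infty$. Given $\gamma_R$ and $\gamma_L$, the rest of the trunk and its trees form independent decorated trunks in these pockets. The cells cut off along $[L,R]$ carry independent trees, which are also independent of these decorated trunks.
\end{enumerate}
The last pocket is unbounded. When $\kappa<4$ it is the only one.
\end{proposition}

\begin{proof}
Let $\zeta$ follow the rest of the trunk until it hits $(R,\infty)$, and then follow the branch of $\Lambda$ which returns to $R$. By (S3), $\zeta$ is an $\SLE_{\hk}(\rho;0)$ from $X$ to $R$ with force point $L$. By the proof of Lemma~\ref{lem:dec}, the pair $(\zeta,\gamma_R)$ is as in Theorem~\ref{thm:IG}(a). Description (b) gives (i). It also shows that, given $\gamma_R$, the trunk is an independent $\SLE_{\hk}(\rho;\trho)$ in each component adjacent to an arc of $(-\infty,X)$. In the unbounded one we may take the target to be $\infty$. Indeed, this follows from (S3) until the trunk leaves $\zeta$, and the later evolution of the trunk is conditionally independent of $\gamma_R$.

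By (S2), $\gamma_R$ avoids $[L,X)$. So $\gamma_L$ lies in the first of these components, where the right force point of the trunk is $X^+$. Its law given the trunk is not affected by $\gamma_R$. We can therefore apply in this component the mirror image of the previous paragraph, in the case $L=X$. This gives (ii), and shows that the trunk is an independent $\SLE_{\hk}(\rho;\trho)$ in each pocket, with both force points at the entrance.

Finally, condition on the whole trunk and on both curves. By (T), what remains of the trees consists of independent trees in cells of two kinds. Those cut off along $[L,R]$ are determined by $\gamma_R$ and $\gamma_L$. The others are the complementary components of the trunk in the pockets. This proves (iii). The last assertion follows from (S2).
\end{proof}

\section{The alternating chain}\label{sec:chain}

\subsection{Definition}
Fix $\eps\in(0,1)$. A \emph{step} starts from a decorated trunk. We run the trunk until it is at Euclidean distance $\eps$ from its starting point, then draw $\gamma_R$, and then draw $\gamma_L$. By Proposition~\ref{prop:renew}, the unbounded pocket contains a new decorated trunk, from which we start the next step. Since $\eta$ is continuous, the steps exhaust it.

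Seen from $\infty$ and parameterized by capacity, these curves form a Loewner chain with a piecewise continuous driving function $W$. Let $L\le X\le R$ be the three marked points of the current step, carried by the Loewner flow. Each step has three phases, to which we assign charges as follows.
\[
\begin{array}{l|cccc}
\text{growing curve}&L&X&R&W\\\hline
\text{trunk (here $W=X$)}&q_L&-\kappa/2&q_R&\\
\gamma_R\text{ ($W$ starts at $R$)}&q_L&-\kappa/2&q_R-2&2\\
\gamma_L\text{ ($W$ starts at $L$)}&q_L-2&-\kappa/2&q_R&2
\end{array}
\]
The second and third phases end when $W$ meets $X$. After the second we have $X=R$. If $\gamma_R$ has disconnected $X$ from $\infty$, then $L=X$ too, and the third phase takes no time. If $q_R$ or $q_L$ is zero, we skip the corresponding phase and move the chargeless point to $X$. At the end of a step all the points coincide.

Let $q$ be the charge at the growing tip, and let $q_j$ be the charges at the other points $x_j$. By Proposition~\ref{prop:renew}, (S3) and \eqref{eq:charges}, the driving equations of all three phases take the same form:
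\begin{equation}\label{eq:sde}
q\,dW=2\sqrt\kappa\,dB+\sum_j\frac{2q_j}{W-x_j}\,dt,\qquad dx_j=\frac{2\,dt}{x_j-W}.
\end{equation}
Here $B$ is a standard Brownian motion. For the trunk phase, note that $(\kappa/2)\sqrt{\hk}=2\sqrt\kappa$.

We normalize harmonic measure from $\infty$ to be length after mapping out. Fix a capacity horizon $T$. By the Beurling estimate, Brownian motion from $\infty$ reaches a ball of radius $r$ centered on a hull of capacity at most $T$, before it hits the hull or $\R$, with mass at most $C_T\sqrt r$. In the first phase, $R-L$ is the harmonic measure of the new piece of trunk. In the other two it decreases, since $L$ and $R$ are on the same side of $W$. So on $[0,T]$,
\begin{equation}\label{eq:small}
R-L\le\delta:=C_T\sqrt\eps.
\end{equation}
Put $Z=W-X$. We write $X^\eps$ and $Z^\eps$ when the dependence on $\eps$ matters.

\begin{proposition}\label{prop:conv}
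As $\eps\to0$, the pair $(X^\eps,Z^\eps)$ converges in law, locally uniformly, to the pair $(O,Z)$ of a $\bSLE_\kappa^\beta$, with $\beta$ given by \eqref{eq:beta}.
\end{proposition}

\subsection{Three martingales}
Let $M=qW+\sum q_jx_j$ and $S=qW^2+\sum q_jx_j^2$. Both are continuous, because at a change of phase the charges only split or merge in place. The total charge is $Q=\kappa-4$. By \eqref{eq:sde},
\begin{equation}\label{eq:MS}
dM=2\sqrt\kappa\,dB,\qquad dS=4\sqrt\kappa\,W\,dB+\Bigl(\frac{4\kappa}q+4(Q-q)\Bigr)dt.
\end{equation}
The last drift equals $6Q$ both for $q=2$ and for $q=-\kappa/2$. Thus $M$ and $S-6Qt$ are local martingales.

For the third martingale, assume $|\beta|<1$. Then $\alpha=\rho/2$ and $\ta=\trho/2$ lie in $(-1,0)$, and $\alpha+\ta=b-2$. For $L\le X\le R\le W$, define
\begin{equation}\label{eq:H}
H=\sin(-\pi\alpha)\;\mathrm{f.p.}\!\int_0^\infty v^\alpha(v+X-L)(v+R-L)^{\ta+4/\kappa}(v+W-L)^{-4/\kappa}\,dv.
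\end{equation}
For large $v$, the integrand is a convergent series in the non-integer powers $v^{b-j}$, $j\ge1$. The finite part f.p.\ is the constant term in the expansion of $\int_0^V$ as $V\to\infty$. It commutes with differentiation in the parameters. The function $H$ is translation invariant and homogeneous of degree $b$. It is continuous on its whole domain, since for $W-L=1$ the integrand is uniformly $O(v^\alpha)$ near $0$.

Euler's beta integral, continued analytically, evaluates $H$ in two cases:
\begin{align}
H&=\frac{\pi\,\Gamma(-b)\,(R-L)^{b-1}}{\Gamma(-\alpha)\Gamma(-\ta)}\bigl[(\alpha+1)(R-X)-(\ta+1)(X-L)\bigr]&&\text{if }W=R,\label{eq:H1}\\
H&=\sin(-\pi\alpha)\,\frac{\Gamma(b+4/\kappa)\Gamma(-b)}{\Gamma(4/\kappa)}\,(W-X)^b&&\text{if }L=X=R.\label{eq:H2}
\end{align}
Let $N$ be given by \eqref{eq:H1} in the first phase and by \eqref{eq:H} in the second. In the third phase, let it be minus the mirror image of \eqref{eq:H}, obtained by reflecting $\R$ and exchanging $\alpha$ and $\ta$. The expression \eqref{eq:H1} changes sign under this operation. Hence $N$ is continuous.

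\begin{lemma}\label{lem:N}
The process $N$ is a local martingale. There is a constant $c\ne0$ such that $N-cf_\beta(Z)\to0$ as $\eps\to0$, uniformly over the times $t\le T$ at which $Z$ lies in a given bounded set.
\end{lemma}

\begin{proof}
In the first phase, let $A$ be the bracket in \eqref{eq:H1} and let $m=2/((X-L)(R-X))$. By \eqref{eq:sde}, $d(R-L)=m(R-L)\,dt$, and the drift of $A$ is $-(b-1)mA$. So $(R-L)^{b-1}A$ has no drift.

In the second phase, the integrand in \eqref{eq:H} is $F(L-v)$, where
\[ F(u)=(W-u)^{-4/\kappa}\prod_j(x_j-u)^{-2q_j/\kappa}. \]
For fixed $u$, It\^o's formula shows that the drift of $F(u)$ is
\[ \Bigl(\frac{2+8/\kappa}{(W-u)^2}+\frac4\kappa\sum_j\frac{q_j}{(x_j-u)(W-u)}\Bigr)F(u)=\partial_u\frac{2F(u)}{W-u}. \]
Taking the motion of $L$ into account, the drift of $F(L-v)$ is
\[ \partial_v\,\frac{2vF(L-v)}{(W-L)(v+W-L)}. \]
The function being differentiated vanishes at $v=0$ and has no constant term at infinity. So the finite part of the integral of this drift is zero. The collisions of $W$ with $R$ cause no difficulty: until the phase ends we have $R>L$ and either $X>L$ or $X\equiv L$, so that $H$ is smooth, and (S1) applies. The third phase is symmetric.

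The last claim follows from \eqref{eq:small}, the continuity of $H$, \eqref{eq:H2} and its mirror image, and \eqref{eq:beta}.
\end{proof}

\begin{lemma}\label{lem:Y}
On $[0,T]$ there is a continuous process $Y=Z^2+O(\delta|Z|+\delta^2)$ such that
\[ dY=2\sqrt\kappa\,(Z+O(\delta))\,dB+(3\kappa-8+e_t)\,dt, \]
where $e$ is uniformly bounded and $\int_0^T|e_t|\,dt\to0$ in probability as $\eps\to0$.
\end{lemma}

\begin{proof}
If $\kappa\ne6$, take $Y=(QS-M^2)/(2(\kappa-6))$. The numerator is the sum, over pairs of marked points, of the product of their charges and their squared distance. With \eqref{eq:small}, this gives the estimate for $Y$. By \eqref{eq:MS},
\[ d(QS-M^2)=4\sqrt\kappa\,(QW-M)\,dB+(6Q^2-4\kappa)\,dt. \]
Since $QW-M=(\kappa-6)Z+O(\delta)$ and $6Q^2-4\kappa=2(\kappa-6)(3\kappa-8)$, the lemma holds with $e=0$.

If $\kappa=6$, take $Y=\delta^2\chi(Z/\delta)$, where $\chi$ is smooth, vanishes on $[-2,2]$, and equals $z^2$ for $|z|\ge3$. When $|Z|\ge2\delta$, the process $Z$ does not jump, and
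\[ dZ=\sqrt\kappa\,dB+\bigl(Q/Z+O(\delta/Z^2)\bigr)dt. \]
This gives the equation for $Y$, with $|e|\le C\min(1,\delta/|Z|)$. In particular, $\sup_{[0,T]}|Z|$ is tight. It remains to show that $Z$ spends little time near $0$. Here $b<1$, so the $W$-derivative of \eqref{eq:H} is a convergent integral whose integrand has constant sign. Keeping only $v\ge W-L$ gives $|\partial_WH|\ge c(W-L)^{b-1}$. Together with \eqref{eq:H1}, this shows that in every phase
\[ d\langle N\rangle\ge c(|Z|+\delta)^{2b-2}\,dt. \]
Until $|Z|$ reaches a fixed level $K$, the martingale $N$ is bounded. The expected time spent in $\{|Z|\le r\}$ before then is therefore at most $C_K(r+\delta)^{2-2b}$. Let $\eps\to0$, then $r\to0$, then $K\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conv}}
The process $Y$ has bounded drift, and its diffusion coefficient is $O(1+|Y|^{1/2})$. So it is tight. Also $|Z|=|Y|^{1/2}+O(\delta)$, and $Z$ jumps or changes sign only within $[-\delta,\delta]$. Hence $(Z,B)$ is tight, with continuous limits. By Lemma~\ref{lem:Y} and the convergence of stochastic integrals against Brownian motions \cite[Theorem VI.6.22]{JS}, every limit satisfies the first identity in \eqref{eq:Z}. So in the limit $|Z|/\sqrt\kappa$ is a Bessel process of dimension $2-b$, and it spends zero time at $0$.

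If $|\beta|=1$, then $Z$ has the sign of $\beta$, and its law is identified. Otherwise $f_\beta(Z)$ is a limit of continuous local martingales by Lemma~\ref{lem:N}, hence a local martingale. Its bracket has density $\kappa f_\beta'(Z)^2$ on $\{Z\ne0\}$ and, as for any continuous local martingale, does not charge its zero set. It is thus a Brownian motion time-changed by a prescribed additive functional. This determines the law of $Z$, which must be the one in Section~\ref{ss:gen}.

Finally, $2\sqrt\kappa B=M=(\kappa-4)X+2Z+O(\delta)$. By the second identity in \eqref{eq:Z}, the limit of $X$ is $O$. \qed

\section{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sec:end}

\subsection{The Loewner chain of the loop-tracing path}
Let $u(t)$ be the first time at which the hull of $\xi$ has capacity $t$, and let $K_t$ be this hull. The \emph{inner side} of a loop is its left side if it is counterclockwise, and its right side otherwise. If $\xi$ is tracing a loop at time $u$, let $|z(u)|$ be the harmonic measure from $\infty$, in $\HH\setminus\xi[0,u]$, of the inner side of the part already traced. Take $z(u)$ nonnegative for counterclockwise loops and nonpositive for clockwise ones. Put $z(u)=0$ at all other times. The inner side of a completed loop cannot be reached from $\infty$, so $z$ is continuous by the Beurling estimate.

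\begin{proposition}\label{prop:hull}
The process $(K_t,z(u(t)))_{t\ge0}$ has the joint law of the hulls and the process $Z$ of a $\bSLE_\kappa^\beta$.
\end{proposition}

\begin{proof}
Fix $t$ and $\theta>0$. At the start of each step, the hull of the alternating chain is a hull of $\xi$. Consider the step in progress at time $t$. By local finiteness, if $\eps$ is small, at most one loop rooted on its piece of trunk has diameter greater than $\theta$. Everything drawn in this step therefore lies in a ball of radius $\eps+\theta$, except possibly an initial part of that loop. Let $u^\eps$ be the time at which $\xi$ finishes this initial part. If there is no such part, let $u^\eps$ be the time at which $\xi$ reaches the start of the step.

Outside the ball, $\xi[0,u^\eps]$ agrees with a set which generates the hull $K^\eps_t$ of the chain. Also, $|Z_t^\eps|$ is the harmonic measure of the boundary arc between $X$ and $W$. Outside the ball, this arc is the exposed part of the inner side of the large loop. The Beurling estimate gives
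\[ Z_t^\eps-z(u^\eps)=O(\sqrt{\eps+\theta}). \]
Let $\eps\to0$ and then $\theta\to0$. Every limit point of $u^\eps$ is a time at which $\xi$ has capacity $t$, and $K_t^\eps\to K_t$ in the Carath\'eodory sense. For all but countably many $t$, there is almost surely only one such time, so $Z_t^\eps\to z(u(t))$. Proposition~\ref{prop:conv} now identifies the finite-dimensional distributions at these times. Both processes are left-continuous, which completes the proof.
\end{proof}

From now on $Z_t=z(u(t))$. We write $g_t$ and $W$ for the maps and the driving function of $(K_t)$, and put $O=W-Z$.

\subsection{Completing a loop}
When $\kappa>4$, we must also identify the parts of $\xi$ that are hidden from $\infty$. For this we move the renewal time to the root of a loop. The \emph{past} of $\xi$ includes its decomposition into trunk and loops.

\begin{lemma}\label{lem:mid}
Fix $t$, and condition on the past of $\xi$ at time $u(t)$, on the event $Z_t\ne0$. After applying $g_t$, the rest of the current loop is an $\SLE_\kappa$ from $W_t$ to $O_t$. Given this curve, $\xi$ continues as independent copies of itself in the complementary components adjacent to the half-line from $O_t$ to $\infty$ which does not contain $W_t$.

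Moreover, the capacity of $\xi$ increases strictly along this loop up to time $u(t)$. If $\kappa<4$, it increases strictly along every loop.
\end{lemma}

\begin{proof}
By reflection, we may assume that the current loop $\ell$ is on the left of the trunk. Let $s$ be the trunk time of its root, and let $\sigma_n$ be the first multiple of $2^{-n}$ after $s$. Apply Proposition~\ref{prop:renew} at each deterministic multiple $\sigma$ of $2^{-n}$. Reveal $\eta[0,\sigma]$, the loops in the components it has cut off, $\gamma_R$, and all right loops rooted before $\sigma$. Then reveal $\gamma_L$ progressively, together with the trees in the cells that it cuts off along $[L,X]$.

By (L), for $\sigma=\sigma_n$ and $n$ large, $\gamma_L$ traces $\ell$ up to time $u(t)$. At that moment the whole past of $\xi$ has been revealed, so it is a stopping time. Anything else that has been drawn lies in a ball which shrinks to $\eta(s)$. Let $G_n$ be the domain in which $\gamma_L$ continues. It is unbounded if $\kappa<4$. If $\kappa>4$, it is unbounded for large $n$, because $Z_t\ne0$ and so the inner side of $\ell$ can be reached from $\infty$ without meeting the ball. Up to this moment the revealed hulls grow strictly along $\ell$, and they contain those of $\xi$. This proves the statements about capacity.

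In $G_n$, the rest of $\gamma_L$ is an $\SLE_\kappa(0;q_L-2)$ aimed at $\eta(\sigma_n)$, with force point at the root of $\ell$. The part of $\partial G_n$ which is not in $\R$ or in the past of $\xi$ lies in a single boundary arc, formed by the last pieces of the trunk and of $\gamma_R$. This arc contains the force point and the target, and its harmonic measure tends to $0$. Let $\psi_n:\HH\to G_n$ be the hydrodynamically normalized map. Then $g_t\circ\psi_n$ is real outside an interval of vanishing length, so it converges uniformly to the identity. In these coordinates the tip tends to $W_t$. The force point and the target both tend to $O_t$, by the definition of $z$.

By Girsanov's theorem, the conditional law of the rest of $\gamma_L$, stopped on entering any fixed neighborhood of $O_t$, converges to that of an $\SLE_\kappa$ from $W_t$ to $O_t$. Until then $\gamma_L$ coincides with $\ell$, which does not depend on $n$. Taking conditional expectations given the past proves the first claim.

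Finally, reveal the rest of $\gamma_L$ and of the loops rooted before $\sigma_n$. If $\kappa>4$, each component in the statement is at positive distance from $O_t$. So for large $n$ it is one of the pockets of Proposition~\ref{prop:renew}(iii) at time $\sigma_n$, with the same entrance and exit. If $\kappa<4$, there is one component and one pocket, and the same argument as above shows that their uniformizing maps differ by a map tending uniformly to the identity. In both cases, Proposition~\ref{prop:renew}(iii) gives the second claim.
\end{proof}

\subsection{The case $\kappa<4$}
The capacity of $\xi$ increases strictly along each loop. It also increases on each interval of trunk times, by Proposition~\ref{prop:renew} at rational times. So $\xi$ can be parameterized by capacity, and by Proposition~\ref{prop:hull} it is a $\bSLE_\kappa^\beta$. Outside the loops, $Z=0$. Within a loop, $Z\ne0$ at a dense set of rational times, and by Lemma~\ref{lem:mid} it stays nonzero from each of these times until the loop ends. The excursions of $Z$ are therefore exactly the loops of $\xi$, and the trunk is $\eta$.

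\subsection{The case $\kappa>4$}
Call a loop \emph{visible} if the capacity of $\xi$ increases along it. Apply Lemma~\ref{lem:mid} at all rational times. It shows that the excursions of $Z$ are exactly the initial parts of the visible loops, each run until it disconnects its root from $\infty$. Each is completed by an $\SLE_\kappa$, and is followed by independent copies of $\xi$ in the pockets which this completion creates. Given the marked domain cut off by the excursion, the completion and these copies are independent of everything that $\xi$ does before and after. They are therefore conditionally independent over all excursions, given $(W,O)$.

With Proposition~\ref{prop:hull}, this is the recursion that defines the full $\bSLE_\kappa^\beta$. It remains to check that the recursion reaches every loop $\ell$ of $\xi$. Let $s$ be the trunk time of the root of $\ell$. By construction, $\ell$ also touches the trunk at some time $s'>s$. Recall that $\eta$ is now simple.

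First we show that an invisible loop $\ell$ lies in a pocket of a visible one. Let $t$ be the capacity of $\xi$ while it traces $\ell$. If an excursion of $Z$ ends at $t$, we are done, since the capacity increases as soon as the trunk leaves the pockets of that excursion. Otherwise there are excursions ending at times $t_n\uparrow t$, and $\xi(u(t))=\eta(s_0)$ for some $s_0\le s$. Choose a closed ball centered at $\eta(s_0)$ which misses $\eta[s',\infty)$. For large $n$, the path $\xi$ stays in this ball between its entrance into $G=\HH\setminus K_{t_n}$ and time $u(t)$. Both $\ell$ and $\eta[s',\infty)$ belong to the copy of $\xi$ in $G$. Follow a short arc of $\ell$ to $\eta(s')$, then follow $\eta[s',\infty)$, and push this path slightly into $G$. It joins a point of $\ell$ to $\infty$ in $G$ without meeting the ball. That point lies outside $K_t$, so $\ell$ is visible, a contradiction.

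Next, a pocket of any generation which contains $\ell$ has its entrance in $\eta[0,s]$ and its exit in $\eta[s',\infty)$. Both points lie on the loop which created the pocket. These two sets are at positive distance, so by Proposition~\ref{prop:lf} there are only finitely many such loops. Hence $\ell$ is reached after finitely many generations. Thus $\xi$ is a full $\bSLE_\kappa^\beta$, and erasing its loops leaves $\eta$.

We finish with the two postponed cases. If $\rho=-2$, then $\eta$ is the negative half-line and $\rho_R=0$. So $\Gamma$ comes from the tree with weights $(\kappa-6;0)$. Its branch to $\infty$ is a $\bSLE_\kappa^1$, its loops are completed by $\SLE_\kappa$ curves, and by (T) the same holds in each pocket. The previous paragraph applies unchanged, so $\xi$ is a full $\bSLE_\kappa^1$. The case $\rho=\hk-4$ is its mirror image. Together with Proposition~\ref{prop:lf}, this proves Theorem~\ref{thm:main}. \qed

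\end{document}
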